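\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Rough SQG and gSQG fronts]{Low-Regularity Well-posedness of the Full and Approximate Equations for SQG and Generalized SQG Fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the contour dynamics equation for sharp fronts in the surface quasi-geostrophic (SQG) equation is locally well-posed in $H^s$ for $s>11/6$, on the line and on the circle, for data of any size. For generalized SQG fronts with $0<\alpha<2$ the condition is $s>(13-2\alpha)/6$, with a modified exponent for periodic fronts when $\alpha<1/2$. The same results hold for the cubic approximate equation when the initial slope is below the value at which its dispersion degenerates.
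\end{abstract}

\maketitle

\section{Introduction}

The generalized surface quasi-geostrophic (gSQG) equations
\[
\theta_t+\mathbf{u}\cdot\nabla\theta=0,\qquad \mathbf{u}=\nabla^\perp(-\Delta)^{-\alpha/2}\theta,\qquad 0<\alpha\le 2,
\]
form a family of planar active scalar equations that includes the Euler equations ($\alpha=2$) and the SQG equation ($\alpha=1$). A sharp front is a curve $y=\varphi(x,t)$ that separates two constant values of $\theta$. We ask how much regularity of this curve is needed to determine its motion. Throughout the paper,
\[
0<\alpha<2,\qquad \beta=2-\alpha,
\]
and $x\in\X$, where $\X=\R$ or $\X=\T=\R/2\pi\mathbb{Z}$.

Hunter and Shu \cite{HS} derived the regularized front equation
\begin{equation}\label{front}
\varphi_t+\int_\R\left[\varphi_x(x)-\varphi_x(x+\eta)\right]\left\{1-F\left(\frac{\varphi(x+\eta)-\varphi(x)}{\eta}\right)\right\}\frac{d\eta}{|\eta|^\beta}+\mathbf{L}\varphi_x=0 .
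\end{equation}
Here $\mathbf{L}=2\sin(\pi\alpha/2)\Gamma(\alpha-1)|\partial_x|^{1-\alpha}$ if $\alpha\ne1$, $\mathbf{L}=-2\log|\partial_x|$ if $\alpha=1$, and
\begin{equation}\label{Ffull}
F(m)=(1+m^2)^{-\beta/2}.
\end{equation}
Their approximate equation is \eqref{front} with $F(m)=1-\beta m^2/2$. As shown in \cite[\S4]{HS}, it can be written as
\begin{equation}\label{approx}
\varphi_t+\frac12\partial_x\Big\{\varphi^2\mathbf{A}\varphi-\varphi\mathbf{A}\varphi^2+\frac13\mathbf{A}\varphi^3\Big\}+\mathbf{L}\varphi_x=0,
\end{equation}
where $\mathbf{A}$ is a constant multiple of $\partial_x^2\mathbf{L}$.

For $1<\alpha\le2$, Theorem 5.2 of \cite{HS} gives periodic solutions of \eqref{approx} in $H^s$ for $s>7/2-\alpha$, which are unique if $s>5/2$. For $\alpha=1$, Theorem 5.3 of \cite{HS} gives solutions that may lose derivatives. Hunter, Shu, and Zhang \cite{HSZ1} removed this loss for $s>7/2$, provided that the paraproduct with the initial slope satisfies $\|T_{\varphi_{0x}}^2\|_{L^2\to L^2}<2$. The Euler case is well-posed for every $s>3/2$ \cite{AA3,CDG}, and we do not consider it.

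Smooth solutions of the full equation are studied in \cite{CGI,HSZ2,Rod}. The lowest regularity reached so far is due to Ai and Avadanei \cite{AA1,AA2,AA3}. Using normal forms, they prove local well-posedness on $\R$ for $s\ge(5-\alpha)/2$ if $\alpha\neq1$, and for $s>2$ if $\alpha=1$. (Their parameter $\alpha$ is our $\beta$.) For bounded SQG patches, the exponent has been lowered from $s\ge3$ \cite{Gan} to $s>2$ \cite{GNP}, and recently to $s=2$ \cite{CS}.

In Theorem~\ref{th:full}, we prove that the full equation is locally well-posed in $H^s(\X)$, for data of any size, whenever $s>s_\alpha$, where
\begin{equation}\label{salpha}
s_\alpha=\frac32+\frac\beta2-g,\qquad
g=\begin{cases}\beta/6&\text{if }\X=\R,\\ \min\{\beta/6,1/4\}&\text{if }\X=\T.\end{cases}
\end{equation}
Thus $s_\alpha=(13-2\alpha)/6$, except for periodic fronts with $\alpha<1/2$, where $s_\alpha=(9-2\alpha)/4$. For SQG fronts, $s_1=11/6$, so the curvature need not be square integrable. Uniqueness holds in $C([0,T];H^s)$ with no auxiliary condition. Theorem~\ref{th:approx} gives the same result for \eqref{approx} when $\beta\|\varphi_{0x}\|_{L^\infty}^2<2$, which is a pointwise analog of the condition in \cite{HSZ1}. For larger slopes and $1<\alpha<2$, we prove only that the solutions of \cite{HS} are unique in the whole range $s>7/2-\alpha$ (Proposition~\ref{pr:large}).

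The exponent $s_\alpha$ is smaller than $(5-\alpha)/2$ for every $0<\alpha<2$. For $1<\alpha<2$, the number of derivatives required above the scaling exponent $3/2$ is $\beta$ in \cite{HS}, $\beta/2$ in \cite{AA3}, and $\beta/3$ here. We do not claim that $s_\alpha$ is optimal. We also do not treat patches, or the weaker low-frequency assumptions allowed in \cite{AA2,AA3}.

The proof has two main steps. First, we transform \eqref{front} exactly into an equation with constant-coefficient dispersion and a Lipschitz transport term, using an arc length adapted to $F$. Tangent angle and arc length are classical variables for interfaces \cite{HLS}, and arc-length parametrizations are used for patches in \cite{Gan,GNP,KL}. The resulting energy estimates have a growth rate that is quadratic in a H\"older norm of the slope; such balanced estimates were first obtained for fronts in \cite{AA2,AA3}. Second, we control the time integral of this growth rate by dispersion instead of Sobolev embedding. For this we use wave packets on frequency-dependent time intervals, an idea from the theory of wave equations with rough coefficients \cite{KST,Tat} and of water waves \cite{Ai,ABZ}. The passage to rough data follows \cite{BS,IT}, and the uniqueness argument adapts the error formula for Lipschitz semigroups in \cite{Bre}.

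The paper is organized as follows. Section~\ref{sec:dim} explains the exponent $s_\alpha$. Section~\ref{sec:arc} introduces the arc-length variables and constructs smooth solutions, and Section~\ref{sec:disp} contains the dispersive estimate. The well-posedness theorems are stated and proved in Section~\ref{sec:lwp}. The nonlinear inequalities that we use are proved in the Appendix.

\section{Dimensional analysis}\label{sec:dim}

This section is heuristic, and the proofs do not depend on it.

Equation \eqref{front} is invariant under $(x,t,\varphi)\mapsto(cx,c^\beta t,c\varphi)$, up to a Galilean transformation when $\alpha=1$. The slope is dimensionless, and the critical Sobolev exponent is $3/2$. For a cubic nonlinearity, the natural growth rate is the square of a norm of the slope, and $\|\varphi_x\|_{C^{\beta/2}}^2$ has the dimension of a frequency. To bound it at each time by Sobolev embedding, one needs $3/2+\beta/2$ derivatives.

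Only the time integral of the growth rate matters, however. A wave packet with wavenumber $N$ and length $1/W$ spreads after a time $\tau=N^{2-\beta}W^{-2}$. In that time, a Lipschitz velocity field changes its wavenumber by $O(N\tau)$. This change is less than the bandwidth $W$ if $W\ge N^{1-\beta/3}$. The typical amplitude of a wave with unit $L^2$-norm is then $W^{1/2}$ instead of $N^{1/2}$, a gain of $\beta/6$ derivatives. On $\T$ we also need $W\ge N^{1/2}$, so that the packets do not repeatedly overtake one another within time $\tau$. These two conditions give $g$ in \eqref{salpha}. Without the transport term the gain on $\R$ would be $\beta/4$, which we do not reach.

\section{Contour dynamics in arc-length variables}\label{sec:arc}

We treat both equations together by assuming only that
\begin{equation}\label{Fhyp}
F\in C^\infty(-\kappa_*,\kappa_*)\ \text{ is even and positive},\qquad F(0)=1 .
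\end{equation}
We have $\kappa_*=\infty$ for the full equation and $\kappa_*=\sqrt{2/\beta}$ for the approximate equation.

Functions on $\T$ are identified with periodic functions on $\R$, and norms are taken over $\X$. We let $\langle f\rangle$ be the mean of $f$ if $\X=\T$, and $\langle f\rangle=0$ if $\X=\R$. We write
\[
\delta_\eta f=f(\cdot+\eta)-f,\qquad d\mu=\frac{\sgn\eta}{|\eta|^{1+\beta}}\,d\eta .
\]
The space $C_b^\infty$ consists of functions that are bounded together with all of their derivatives. A \emph{slope} is a real function $p\in L^2$ with $\langle p\rangle=0$ and $\|p\|_{L^\infty}<\kappa_*$. Solutions, slopes, and angles are called \emph{smooth} if they belong to $C^\infty([0,T];H^k)$ for every $k$. Implicit constants may depend on $\alpha$, $F$, regularity indices, and a bound $\kappa_1<\kappa_*$ for the slopes involved.

\subsection{The linearized equation}
For a slope $p$, let $m_\eta(x)=\int_0^1p(x+\tau\eta)\,d\tau$. Then $|m_\eta|\le|\eta|^{-1/2}\|p\|_{L^2}$, so
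\begin{equation}\label{Fdecay}
|F(m_\eta)-1|\lesssim\min\{1,\|p\|_{L^2}^2/|\eta|\}.
\end{equation}
With $\cL=\mathbf{L}\partial_x$, equation \eqref{front} is
\begin{equation}\label{front2}
\varphi_t+\cL\varphi+\cC(\varphi_x)=0,\qquad \cC(p)=\int_\R[F(m_\eta)-1]\,\delta_\eta p\,\frac{d\eta}{|\eta|^\beta}.
\end{equation}
If $r>\max\{1/2,\beta-1\}$, then \eqref{Fdecay} and $\|\delta_\eta p\|_{L^2}\lesssim\min\{1,|\eta|\}^{\min\{r,1\}}\|p\|_{H^r}$ give
\begin{equation}\label{Cbound}
\|\cC(p)\|_{L^2}\lesssim(1+\|p\|_{L^2}^2)\|p\|_{H^r}.
\end{equation}
By dominated convergence, $\cC$ is continuous from slopes in $H^r$ into $L^2$.

The operator $\cL$ has symbol $i\omega(k)$, where $\omega$ is real and odd, and $\omega''(k)$ is a nonzero multiple of $k^{\beta-2}$ for $k>0$. Comparing symbols, and then integrating by parts in $\eta$, one finds constants $c$, $c_\Lambda$ such that
\begin{equation}\label{Lrep}
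\cL v=\beta\int_\R\big(\delta_\eta v-\eta v_x\mathbf{1}_{|\eta|<1}\big)\,d\mu+cv_x
=\lim_{\Lambda\to\infty}\partial_x\Big\{\int_{|\eta|<\Lambda}\delta_\eta v\,\frac{d\eta}{|\eta|^\beta}+c_\Lambda v\Big\}.
\end{equation}
This formula defines $\cL v$ for all $v\in C_b^\infty$, and the limit is uniform.

Since $\eta\,\partial_xm_\eta=\delta_\eta p$, we have
\begin{equation}\label{Ccons}
\cC(p)=\int_\R\eta\,\partial_xH(m_\eta)\,\frac{d\eta}{|\eta|^\beta},\qquad H(m)=\int_0^m(F-1).
\end{equation}
The linearization of \eqref{front2} at a solution with slope $p$ is therefore $v_t=\cM_pv$, where
\begin{equation}\label{defM}
\cM_pv=-\cL v-\partial_x\int_\R[F(m_\eta)-1]\,\delta_\eta v\,\frac{d\eta}{|\eta|^\beta}
=-\lim_{\Lambda\to\infty}\partial_x\Big\{\int_{|\eta|<\Lambda}F(m_\eta)\,\delta_\eta v\,\frac{d\eta}{|\eta|^\beta}+c_\Lambda v\Big\}.
\end{equation}
Both components of the tangent vector $(1,p)$ solve the linearized equation. It is therefore enough to transform this linear equation.

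\subsection{The change of variables}
On the cone $|\zeta_2|<\kappa_*|\zeta_1|$, define
\[
K(\zeta)=|\zeta_1|^{-\beta}F(\zeta_2/\zeta_1),
\]
which is even and homogeneous of degree $-\beta$. We set
\[
J=F^{-1/\beta},\qquad \Psi(p)=\int_0^pJ^{-2},\qquad \e(\Psi(p))=\frac{(1,p)}{J(p)},\qquad \e^*=-\frac1\beta\nabla K(\e).
\]
Then $K(\e)=1$ and $\det(\e,\e')=1$. Differentiation and Euler's identity give
\begin{equation}\label{frame}
\det(\e,\e'')=0,\qquad \e^*\cdot\e=1,\qquad \e^*\cdot\e'=0 .
\end{equation}
For the full equation, $\Psi=\arctan$ and $\e(\psi)=(\cos\psi,\sin\psi)$.

Given a smooth slope $p$, let
\begin{equation}\label{defsigma}
\ell=1+\langle J(p)-1\rangle,\quad \lambda=\ell^{-\beta},\quad
\sigma(x)=\frac1\ell\int_0^xJ(p),\quad X=\sigma^{-1},\quad \psi=\Psi(p)\circ X .
\end{equation}
We call $z=\sigma(x)$ the arc length and $\psi(z,t)$ the angle. The map $\sigma$ is a bi-Lipschitz diffeomorphism of $\X$, and $\ell,\lambda\simeq1$. The functions $\sigma(x)-x$ and $\sigma_t$ are bounded: they are periodic if $\X=\T$, and $J(p)-1=O(p^2)$ if $\X=\R$.

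\begin{lemma}\label{le:norms}
If $0\le r\le2$ or $r\in\mathbb{N}$, then $\|\psi\|_{H^r}\simeq\|p\|_{H^r}$.
\end{lemma}

\begin{proof}
Composition with $\sigma$ or $X$ is bounded on $L^2$ and $H^1$, and hence on $H^r$ for $0\le r\le1$. This range then follows from \eqref{moser}. For $1<r\le2$, use in addition $\psi_z=\ell\,[\partial_xG(p)]\circ X$, where $G(p)=\int_0^pJ^{-3}$ is a diffeomorphism. For $r\in\mathbb{N}$, the chain rule expresses $\partial_z^r\psi$ as a sum of bounded multiples of $(\partial_x^{r_1}p\cdots\partial_x^{r_j}p)\circ X$ with $r_1+\dots+r_j=r$, and the Gagliardo--Nirenberg inequality applies. The reverse bound is proved in the same way.
\end{proof}

We abbreviate $\e=\e(\psi(z))$ and $\e^*=\e^*(\psi(z))$, and define
\[
\e_\eta=\e(\psi(z+\eta)),\qquad \bar\e_\eta=\int_0^1\e_{\tau\eta}\,d\tau,\qquad
\rho_\eta=\beta+\e\cdot\nabla K(\bar\e_\eta),\qquad \cR w=\int_\R\rho_\eta\,w(z+\eta)\,d\mu .
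\]
By Lemma~\ref{le:order}, $K(\bar\e_\eta)-1$ and $\rho_\eta$ are $O(\min\{1,\eta^2\})$. With $z'=z+\eta$, the kernel
\[
[K(\bar\e_\eta)-1]|\eta|^{-\beta}=K\Big(\int_z^{z'}\e(\psi)\Big)-|z'-z|^{-\beta}
\]
vanishes continuously on the diagonal. Its $z$-derivative at fixed $z'$ is $-\rho_\eta\sgn\eta\,|\eta|^{-1-\beta}$. Hence
\begin{equation}\label{Rdiv}
\cR w=-\lim_{\Lambda\to\infty}\partial_z\int_{|\eta|<\Lambda}[K(\bar\e_\eta)-1]\,w(z+\eta)\,\frac{d\eta}{|\eta|^\beta},
\end{equation}
uniformly in $z$. This identity holds for every smooth $\psi$ with values in a compact subset of the range of $\Psi$.

\begin{lemma}\label{le:conj}
For every smooth slope $p(x,t)$ there is a real function $V\in C_b^\infty(\X\times[0,T])$ such that, whenever $w\in C_b^\infty$ and $v=\sigma_x\cdot(w\circ\sigma)$,
\begin{equation}\label{conj}
v_t-\cM_pv=\sigma_x\cdot\big[w_t+(Vw)_z+\lambda\cL w-\lambda\cR w\big]\circ\sigma .
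\end{equation}
\end{lemma}

\begin{proof}
Let $z=\sigma(x)$ and $z+\eta=\sigma(x')$. The curve $\big(X(z),\int_0^{X(z)}p\big)$ has $z$-derivative $\ell\e$, so its chord from $x$ to $x'$ is $\ell\eta\bar\e_\eta$. It follows that
\[
\frac{F(m_{x'-x}(x))}{|x'-x|^\beta}=\lambda\frac{K(\bar\e_\eta)}{|\eta|^\beta},\qquad
[v(x')-v(x)]\,dx'=\Big[w(z+\eta)-\frac{X_z(z+\eta)}{X_z(z)}\,w(z)\Big]d\eta .
\]
Since $\sigma(x)-x$ is bounded, replacing the range $|x'-x|<\Lambda$ by $|\eta|<\Lambda$ causes a uniform error $O(\Lambda^{-\beta})$. The expression in braces in \eqref{defM} is therefore equal to
\[
\lambda\Big\{\int_{|\eta|<\Lambda}\delta_\eta w\,\frac{d\eta}{|\eta|^\beta}+c_\Lambda w\Big\}
+\lambda\int_{|\eta|<\Lambda}[K(\bar\e_\eta)-1]\,w(z+\eta)\,\frac{d\eta}{|\eta|^\beta}+a_\Lambda w+O(\Lambda^{-\beta}),
\]
where
\[
a_\Lambda=\lambda\int_{|\eta|<\Lambda}\Big[1-K(\bar\e_\eta)\frac{X_z(z+\eta)}{X_z(z)}\Big]\frac{d\eta}{|\eta|^\beta}+c_\Lambda\Big(\frac1{X_z}-\lambda\Big)
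\]
does not depend on $w$. All of these integrals converge absolutely because $\beta<2$. By \eqref{Lrep}, \eqref{defM}, and \eqref{Rdiv}, we have in the sense of distributions that
\[
(a_\Lambda w)_z\to\mathcal{D}w:=-\big(\sigma_x^{-1}\cM_pv\big)\circ X-\lambda\cL w+\lambda\cR w ,
\]
and $\mathcal{D}w\in C_b^\infty$. Taking $w=1$ and $w=e^{iz}$, we see that $a_\Lambda$ converges to
\[
a=-i\big(e^{-iz}\mathcal{D}e^{iz}-\mathcal{D}1\big).
\]
This function is real, belongs to $C_b^\infty$, and is periodic if $\X=\T$. Thus $\mathcal{D}w=(aw)_z$. Finally, the chain rule gives $v_t=\sigma_x\cdot[w_t+((\sigma_t\circ X)w)_z]\circ\sigma$, so \eqref{conj} holds with $V=a+\sigma_t\circ X$.
\end{proof}

\subsection{The equation for the angle}
Let $\varphi$ be a smooth solution of \eqref{front} and $p=\varphi_x$. The vector $v=(1,p)$ corresponds to $w=Z:=\ell\e(\psi)$, so
\begin{equation}\label{Zeq}
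Z_t+(VZ)_z+\lambda\cL Z=\lambda\cR Z .
\end{equation}
Equivalently,
\[
(\psi_t+V\psi_z)\,\e'+\big(V_z+\dot\ell/\ell\big)\,\e=\lambda(\cR\e-\cL\e).
\]
We apply the functionals $\det(\e,\cdot)$ and $\e^*$, which are dual to the basis $\e',\e$, and use the first formula in \eqref{Lrep}. On $\T$ we split the second component into its mean and its mean-free part, while on $\R$ we have $\ell=1$. This shows that \eqref{Zeq} is equivalent to
\begin{equation}\label{psieq}
\psi_t+V\psi_z+\lambda\cL\psi=\lambda\cN,\qquad V_z=\lambda(\cQ-\langle\cQ\rangle),\qquad \dot\ell=\ell\lambda\langle\cQ\rangle ,
\end{equation}
where $\cN=\cN(\psi)=\int n_\eta\,d\mu$ and $\cQ=\cQ(\psi)=\int q_\eta\,d\mu$, with
\begin{equation}\label{defnq}
n_\eta=\rho_\eta\det(\e,\e_\eta)-\beta\big[\det(\e,\e_\eta)-\delta_\eta\psi\big],\qquad
q_\eta=\rho_\eta\,\e^*\cdot\e_\eta-\beta\big[\e^*\cdot\e_\eta-1\big].
\end{equation}
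The coefficient $\lambda$ of the dispersion depends only on time. Moreover, by Lemma~\ref{le:order}, $n_\eta$ is cubic and $q_\eta$ is quadratic in the increments of $\psi$.

\subsection{Smooth solutions}

\begin{lemma}\label{le:smooth}
If $\varphi_0\in H^\infty$ and $\|\varphi_{0x}\|_{L^\infty}\le\kappa_1<\kappa_*$, then \eqref{front} has a smooth solution with data $\varphi_0$ on an interval whose length depends only on $\kappa_1$ and a bound for $\|\varphi_0\|_{H^4}$.
\end{lemma}

\begin{proof}
We first solve \eqref{psieq} with $V(0,t)=0$ and with initial values of $\psi,\ell$ given by \eqref{defsigma}. We use the usual iteration for quasilinear hyperbolic equations \cite[Ch.~16]{Tay},
\[
\psi^{n+1}_t+V^n\psi^{n+1}_z+\lambda^n\cL\psi^{n+1}=\lambda^n\cN(\psi^n),\qquad \dot\ell^{\,n+1}=\ell^n\lambda^n\langle\cQ(\psi^n)\rangle,
\]
where $V^n,\lambda^n$ are computed from $\psi^n,\ell^n$. The operator $\cL$ is skew-adjoint and commutes with derivatives. Thus \eqref{Nest}--\eqref{Qest} and the Moser commutator inequality give, for integers $k\ge3$,
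\[
\frac{d}{dt}\|\psi^{n+1}\|_{H^k}\le C_k\big(\|\psi^{n+1}\|_{H^k}+\|\psi^n\|_{H^k}\big).
\]
Here $C_k$ depends only on the $H^3$-norms of the iterates, and on compact sets containing the values of $\psi^n$ and $\ell^n$. These quantities also bound $\|\psi^{n+1}_t\|_{L^\infty}$ and $|\dot\ell^{\,n+1}|$. On an interval of the stated length, the iterates therefore stay in slightly larger compact sets and are bounded in every $H^k$. By \eqref{diffest}, they contract in $H^1\times\R$. The limit is a smooth solution of \eqref{psieq}, so $Z=\ell\e(\psi)$ satisfies \eqref{Zeq}.

Next we reconstruct the front. If $\X=\T$, then \eqref{Rdiv} and \eqref{Zeq} show that $\langle Z\rangle$ keeps its initial value $(1,0)$. In either case, define
\[
X=\int_0^zZ_1,\qquad p=\Psi^{-1}(\psi)\circ X^{-1}.
\]
Then $p$ is a smooth slope, and $\ell,X,\psi$ are the quantities associated with it by \eqref{defsigma}. Let $\hat V$ be the velocity that Lemma~\ref{le:conj} assigns to $p$. Taking $v=1$, $w=Z_1$ in \eqref{conj} and using \eqref{Zeq}, we get $(\hat V-V)Z_1=c(t)$ for some function $c$. Taking $v=p$, $w=Z_2$ then gives
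\[
p_t-\cM_pp=c(t)p_x.
\]
After a time-dependent translation in $x$, we have $p_t+\cL p+\partial_x\cC(p)=0$. Finally, let
\[
\varphi(t)=e^{-t\cL}\varphi_0-\int_0^te^{-(t-t')\cL}\cC(p(t'))\,dt' .
\]
The functions $\varphi_x$ and $p$ solve the same linear equation with the same data. Hence $\varphi_x=p$, and $\varphi$ solves \eqref{front2}.
\end{proof}

\section{A dispersive estimate}\label{sec:disp}

The following estimate uses only the Lipschitz norm of the transport velocity. The exponent $g$ is defined in \eqref{salpha}.

\begin{proposition}\label{pr:disp}
Let $T\le1$ and $N\ge2$. Suppose that $u$ is smooth, has spatial spectrum in $N/2\le|k|\le2N$, and satisfies
\[
u_t+Vu_z+\lambda(t)\cL u=f\qquad\text{on }\X\times[0,T],
\]
where $V\in C_b^\infty$ is real, $\int_0^T\|V_z\|_{L^\infty}\,dt\le M$, and $M^{-1}\le\lambda\le M$. Then
\[
\|u\|_{L^2_tL^\infty_z}\le C(M)\,N^{1/2-g}(\log N)^{1/2}\big(\|u\|_{L^\infty_tL^2_z}+\|f\|_{L^1_tL^2_z}\big).
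\]
\end{proposition}

\begin{proof}
Normalize $\|u\|_{L^\infty L^2}+\|f\|_{L^1L^2}=1$, and set
\[
W=N^{1-2g},\qquad \tau=N^{2-\beta}W^{-2}.
\]
Bernstein's inequality gives the result for bounded $N$, so we may assume that $W\le N/4$. Since $g\le\beta/6$, we have $N\tau\le W$, and in particular $\tau\le1$. Divide $[0,T]$ into $O(1/\tau)$ intervals $I$ such that $\int_I(1+\|V_z\|_{L^\infty})\,dt\le\tau$. It suffices to prove on each of them that
\begin{equation}\label{shorttime}
\|u\|^2_{L^2(I;L^\infty)}\lesssim\tau W\log N .
\end{equation}

\emph{Decomposition.} Fix $\chi\in C_c^\infty(-1,1)$ with $\int\chi=1$. For $\xi\in\R$, let $\Pi_\xi$ be the multiplier with symbol $W^{-1/2}\chi((k-\xi)/W)$, so that
\[
\Pi_\xi f(z)=W^{1/2}\int_\R\check\chi(Wy)e^{i\xi y}f(z-y)\,dy,\qquad \int_\R\|\Pi_\xi f\|_{L^2}^2\,d\xi=\|\chi\|_{L^2(\R)}^2\|f\|_{L^2}^2 .
\]
The function $u^\xi=\Pi_\xi u$ vanishes unless $\xi\in\Xi=\{N/4\le|\xi|\le4N\}$, and $u=W^{-1/2}\int_\Xi u^\xi\,d\xi$.

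Let $h(z,y)=W(1+W\operatorname{dist}_\X(z,y))^{-2}$. The spectrum of $u^\xi$ lies in an interval of length $2W$, so $|u^\xi(z)|\lesssim\int_\X h(z,y)|u^\xi(y)|\,dy$. Therefore
\begin{equation}\label{upoint}
|u(z,t)|\lesssim W^{-1/2}\int_\Xi\int_\X h(z,y)\,|u^\xi(y,t)|\,dy\,d\xi .
\end{equation}

\emph{Transport along rays.} For $\xi\in\Xi$, we have
\begin{equation}\label{rayeq}
u^\xi_t+\big[V+\lambda\omega'(\xi)\big]u^\xi_z+i\lambda\big[\omega(\xi)-\xi\omega'(\xi)\big]u^\xi=E^\xi,
\end{equation}
where
\[
E^\xi=\Pi_\xi f+[V,\Pi_\xi]u_z-i\lambda\Omega_\xi u^\xi
\]
and $\Omega_\xi$ has symbol $\omega(k)-\omega(\xi)-\omega'(\xi)(k-\xi)$. On the spectrum of $u^\xi$, this symbol is $O(N^{\beta-2}W^2)=O(1/\tau)$. For the commutator, Plancherel's theorem in $\xi$ gives
\[
\int_\R\big|[V,\Pi_\xi]u_z(z)\big|^2d\xi=2\pi W\int_\R|\check\chi(Wy)|^2\,|V(z)-V(z-y)|^2\,|u_z(z-y)|^2\,dy .
\]
The integral of this expression over $z\in\X$ is $O(W^{-2}N^2\|V_z\|_{L^\infty}^2)$. Consequently,
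\begin{equation}\label{Eest}
\int_I\|E\|_{L^2(\X\times\Xi)}\,dt\lesssim1+\frac NW\int_I\|V_z\|_{L^\infty}\,dt+\frac{|I|}\tau\lesssim1 .
\end{equation}

Let $Y^\xi_{t,t'}$ be the flow of $V+\lambda\omega'(\xi)$ from time $t$ to time $t'$. For $t,t'\in I$, its spatial derivative lies between $e^{-1}$ and $e$. Fix $t_0\in I$ and define
\[
U(y,\xi)=|u^\xi(y,t_0)|+\int_I\big|E^\xi(Y^\xi_{t_0,t}(y),t)\big|\,dt .
\]
By \eqref{Eest} and Minkowski's inequality, $\|U\|_{L^2(\X\times\Xi)}\lesssim1$. The coefficient of $u^\xi$ in \eqref{rayeq} is imaginary, so
\[
|u^\xi(Y^\xi_{t_0,t}(y),t)|\le U(y,\xi)\qquad\text{for }t\in I.
\]
Choose a measurable function $z(t)$ with $\|u(t)\|_{L^\infty}\le2|u(z(t),t)|$. Then \eqref{upoint} gives
\[
\|u(t)\|_{L^\infty}\lesssim(\mathcal{S}U)(t):=W^{-1/2}\int_\Xi\int_\X h\big(z(t),Y^\xi_{t_0,t}(y)\big)\,U(y,\xi)\,dy\,d\xi .
\]

\emph{Separation of rays.} It remains to bound $\mathcal{S}\colon L^2(\X\times\Xi)\to L^2(I)$. We have $\int_\X h(a,y)h(b,y)\,dy\lesssim h(a,b)$, and $h$ changes by a bounded factor when a flow map is applied to both arguments. The kernel of $\mathcal{S}\mathcal{S}^*$ therefore satisfies
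\begin{align*}
\mathcal{K}(t,t')&=\frac1W\int_\Xi\int_\X h\big(z(t),Y^\xi_{t_0,t}(y)\big)\,h\big(z(t'),Y^\xi_{t_0,t'}(y)\big)\,dy\,d\xi\\
&\lesssim\frac1W\int_\Xi h\big(z(t'),Y^\xi_{t,t'}(z(t))\big)\,d\xi .
\end{align*}
Differentiating the flow with respect to $\xi$, we get
\[
\partial_\xi Y^\xi_{t,t'}=\omega''(\xi)\int_t^{t'}\lambda(t_1)\exp\Big(\int_{t_1}^{t'}V_z\,dt_2\Big)dt_1 ,
\]
where $V_z$ is evaluated along the ray. On each component of $\Xi$, the map $\xi\mapsto Y^\xi_{t,t'}(z(t))$ is thus monotone, with derivative of size $N^{\beta-2}|t-t'|$. If $\X=\T$, its image has length $O(N^{\beta-1}\tau)=O(NW^{-2})$. This is $O(1)$ because $g\le1/4$, so the image covers $\T$ a bounded number of times.

Using $h\le W$ and $\int_\X h(a,y)\,dy\lesssim1$, we conclude in both cases that
\[
\mathcal{K}(t,t')\lesssim\min\Big\{N,\frac{N^{2-\beta}}{W|t-t'|}\Big\}=\min\Big\{N,\frac{\tau W}{|t-t'|}\Big\}.
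\]
Since $|I|\le\tau$, Schur's test gives $\|\mathcal{S}\|^2\lesssim\tau W\log N$. This proves \eqref{shorttime}.
\end{proof}

\section{Local well-posedness}\label{sec:lwp}

\subsection{Notation}
For $N=1,2,4,\dots$, let $P_{\le N}$ be a standard Littlewood--Paley multiplier, whose symbol has values in $[0,1]$, equals $1$ for $|k|\le N$, and vanishes for $|k|\ge2N$. We set $P_1=P_{\le1}$ and $P_N=P_{\le N}-P_{\le N/2}$ for $N\geq2$.

For $s>s_\alpha$, an \emph{$H^s$-solution} of \eqref{front} is a function
\[
\varphi\in C([0,T];H^s(\X))\cap C^1([0,T];L^2(\X))
\]
that satisfies $\|\varphi_x(t)\|_{L^\infty}<\kappa_*$ and \eqref{front2} for all $t$. Since $s_\alpha\ge3/2+\beta/3>\max\{3/2,\beta\}$, both $\cL\varphi$ and $\cC(\varphi_x)$ are then continuous in time with values in $L^2$.

\subsection{Local well-posedness for a general kernel}

\begin{theorem}\label{th:general}
Let $F$ satisfy \eqref{Fhyp}, and let $s_\alpha<s_0\le3$, $R>0$, and $0<\kappa<\kappa_*$. Define
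\[
\cB(R,\kappa)=\{\varphi_0\in H^{s_0}(\X):\ \|\varphi_0\|_{H^{s_0}}\le R,\ \|\varphi_{0x}\|_{L^\infty}\le\kappa\}.
\]
There exist $T,C>0$ with the following properties.
\begin{enumerate}
\item[(i)] For every $\varphi_0\in\cB(R,\kappa)$, equation \eqref{front} has a unique $H^{s_0}$-solution on $[0,T]$ with $\varphi(0)=\varphi_0$.
\item[(ii)] Any two such solutions satisfy
\begin{equation}\label{lip}
\sup_{0\le t\le T}\|\varphi(t)-\tilde\varphi(t)\|_{L^2}\le C\|\varphi_0-\tilde\varphi_0\|_{L^2}.
\end{equation}
\item[(iii)] For every $s\ge s_0$, the map $\varphi_0\mapsto\varphi$ is continuous from $\cB(R,\kappa)\cap H^s$, with the $H^s$-topology, into $C([0,T];H^s)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $r_0=s_0-1$, and fix $\kappa<\kappa_1<\kappa_*$. Since $s_0>s_\alpha$, we can choose $\gamma$ such that
\begin{equation}\label{gamma}
\frac\beta2<\gamma<\min\Big\{1,\ r_0-\frac12+g\Big\}.
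\end{equation}
In particular, $\gamma<r_0$. For a smooth solution with slope $p$ and angle $\psi$, we write $B(t)=\|\psi(t)\|_{C^\gamma}$.

\smallskip
\emph{Step 1: Energy estimates.} Suppose that $\|p\|_{L^\infty}\le\kappa_1$. By \eqref{psieq}, the function $\psi_N=P_N\psi$ satisfies
\begin{equation}\label{psiN}
\partial_t\psi_N+V\partial_z\psi_N+\lambda\cL\psi_N=f_N,\qquad f_N=\lambda P_N\cN+[V,P_N]\psi_z .
\end{equation}
Lemmas~\ref{le:nonlin} and \ref{le:comm} give, for every $r>\gamma$,
\begin{equation}\label{fN}
\|V_z\|_{L^\infty}\lesssim B^2,\qquad \Big(\sum_NN^{2r}\|f_N\|_{L^2}^2\Big)^{1/2}\lesssim B^2\|\psi\|_{H^r}.
\end{equation}
We multiply \eqref{psiN} by $N^{2r}\psi_N$, integrate, and sum over $N$. Gr\"onwall's inequality then gives
\begin{equation}\label{energy}
\|\psi(t)\|_{H^r}\lesssim\exp\Big(C\int_0^tB^2\,dt'\Big)\|\psi(0)\|_{H^r}.
\end{equation}

\smallskip
\emph{Step 2: A uniform existence time.} Let $\varphi$ be a smooth solution with $\varphi_0\in\cB(R,\kappa)$. Suppose that, for some $t_1\le1$,
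\begin{equation}\label{boot}
\sup_{0\le t\le t_1}\|p(t)\|_{L^\infty}\le\kappa_1,\qquad \int_0^{t_1}B^2\,dt\le1 .
\end{equation}
From now on, constants may also depend on $R$. Lemma~\ref{le:norms} and \eqref{energy} bound the Sobolev norms of $p$, and \eqref{front2}--\eqref{Cbound} bound $\|\varphi\|_{L^2}$. We obtain
\begin{equation}\label{tame}
\|\varphi(t)\|_{H^s}\le C_s\|\varphi_0\|_{H^s}\qquad\text{for $s=s_0$ and for all integers $s\ge3$}.
\end{equation}
It follows that $\|\varphi_t\|_{L^2}\le C$. Interpolating between $L^2$ and $H^{s_0}$, we get $\|p(t)-p(0)\|_{L^\infty}\le Ct^\epsilon$ for some $\epsilon>0$.

By \eqref{fN}--\eqref{boot}, we have $\int_0^{t_1}\|V_z\|_{L^\infty}\,dt\le C$ and
\[
\|\psi_N\|_{L^\infty L^2}+\|f_N\|_{L^1L^2}\le CN^{-r_0}.
\]
Bernstein's inequality and Proposition~\ref{pr:disp} therefore give
\[
\|\psi_N\|_{L^2(0,t_1;L^\infty)}\le CN^{1/2-r_0}\min\big\{t_1^{1/2},\,N^{-g}(\log2N)^{1/2}\big\}.
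\]
The exponent $\gamma+1/2-r_0-g$ is negative by \eqref{gamma}. Bounding the minimum by a weighted geometric mean, we get, with a possibly smaller $\epsilon>0$,
\[
\|B\|_{L^2(0,t_1)}\lesssim\sum_NN^\gamma\|\psi_N\|_{L^2(0,t_1;L^\infty)}\le Ct_1^\epsilon .
\]

Thus there is $T=T(R,\kappa)\le1$ such that both inequalities in \eqref{boot} are strictly improved when $t_1\le T$. By continuity, \eqref{boot} and \eqref{tame} hold as long as $t\le T$ and the smooth solution exists. Repeated use of Lemma~\ref{le:smooth} now gives a smooth solution on $[0,T]$ for every $\varphi_0\in\cB(R,\kappa)\cap H^\infty$.

\smallskip
\emph{Step 3: Stability of smooth solutions.} Let $\varphi,\tilde\varphi$ be two of these solutions, and let $v=\tilde\varphi-\varphi$. Their mean slopes satisfy $\tilde m_\eta-m_\eta=\nu_\eta$, where $\nu_\eta=\delta_\eta v/\eta$. By \eqref{Ccons} and Taylor's formula,
\[
v_t-\cM_pv=\mathcal{E}:=-\int_\R\eta\,\partial_x\big[\nu_\eta^2\,H_2(m_\eta,\tilde m_\eta)\big]\frac{d\eta}{|\eta|^\beta}
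\]
for a smooth function $H_2$. Since $\|\nu_\eta\|_{H^1}\lesssim(1+|\eta|)^{-1}\|v\|_{H^2}$, we have
\[
\|\mathcal{E}\|_{L^2}\le C'\|v\|_{H^2}^2\le C'\|v\|_{L^2}^{3/2}\|v\|_{H^8}^{1/2}\le C''\|v\|_{L^2}^{3/2}.
\]
By \eqref{tame}, the constants $C',C''$ are controlled by the $H^8$-norms of the data.

Write $v=\sigma_x\cdot(w\circ\sigma)$ in the arc-length variable of $\varphi$, so that $\|w\|_{L^2}\simeq\|v\|_{L^2}$. Then \eqref{conj}, \eqref{fN}, and \eqref{Rest} give
\[
\frac d{dt}\|w\|_{L^2}\lesssim B^2\|w\|_{L^2}+\|\mathcal{E}\|_{L^2}.
\]
Using \eqref{boot}, we get
\[
\|v(t)\|_{L^2}\le C_0\|v(0)\|_{L^2}+C_0C''\int_0^t\|v\|_{L^2}^{3/2}\,dt',
\]
where $C_0$ does not depend on the $H^8$-norms. It follows that $\|v(t)\|_{L^2}\le2C_0\|v(0)\|_{L^2}$ on $[0,T]$, provided that $\|v(0)\|_{L^2}$ is sufficiently small in terms of $C''$. In particular, smooth solutions are unique.

For general smooth data, the segment from $\varphi_0$ to $\tilde\varphi_0$ lies in the convex set $\cB(R,\kappa)$ and is bounded in $H^8$. We divide it into sufficiently short pieces and add the resulting inequalities. This proves \eqref{lip} for smooth solutions, with $C=2C_0$.

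\smallskip
\emph{Step 4: Rough solutions and continuous dependence.} Let $s\ge s_0$ and $\varphi_0\in\cB(R,\kappa)\cap H^s$, and fix $\kappa'\in(\kappa,\kappa_*)$. Since $s_0>3/2$, there is $n_0=n_0(R,\kappa,\kappa')$ such that $P_{\le2^n}\varphi_0\in\cB(R,\kappa')$ for $n\ge n_0$. Let $\varphi^n$ be the corresponding smooth solutions on $[0,T]$, where now $T=T(R,\kappa')$. Define
\[
c_n=\sum_{j\ge0}2^{-|n-j|/2}\,2^{js}\|P_{2^j}\varphi_0\|_{L^2},
\]
so that $\|(c_n)\|_{\ell^2}\lesssim\|\varphi_0\|_{H^s}$. For an integer $k\ge s+1$, the estimates \eqref{lip} and \eqref{tame} give
\[
\|\varphi^{n+1}-\varphi^n\|_{L^\infty L^2}\lesssim2^{-ns}c_n,\qquad \|\varphi^n\|_{L^\infty H^k}\lesssim2^{n(k-s)}c_n .
\]
Hence $\|P_{2^j}(\varphi^{n+1}-\varphi^n)\|_{L^\infty H^s}\lesssim2^{-|j-n|}c_n$, and Young's inequality gives
\begin{equation}\label{tail}
\sup_{n'>n}\|\varphi^{n'}-\varphi^n\|^2_{L^\infty H^s}\lesssim\sum_{j\ge n}c_j^2 .
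\end{equation}
Thus $\varphi^n$ converges in $C([0,T];H^s)$. The limit is an $H^s$-solution by the continuity of $\cL$ and $\cC$, and it inherits \eqref{lip}.

The right-hand side of \eqref{tail} tends to zero uniformly on compact subsets of $H^s$. For fixed $n$, the map $\varphi_0\mapsto\varphi^n$ is continuous into $C([0,T];H^s)$, by interpolation between \eqref{lip} and \eqref{tame}. This proves (iii) for the solutions just constructed, which we denote by $S(t)\varphi_0$.

\smallskip
\emph{Step 5: Uniqueness.} Let $\tilde\varphi$ be any $H^{s_0}$-solution. Its values lie in some set $\cB(R_1,\kappa_2)$ with $\kappa_2<\kappa_*$. For small $h$, the operator $S(h)$ maps this set into a fixed larger set of the same form, on which \eqref{lip} holds. The identity $S(t)S(h)=S(t+h)$ holds for smooth data and small $t,h\ge0$. By \eqref{lip}, it extends to all data in $\cB(R_1,\kappa_2)$.

Choose $t_1>0$ small, depending only on $R_1$ and $\kappa_2$, and set $y(t)=S(t_1-t)\tilde\varphi(t)$. For $0\le t<t+h\le t_1$, we have
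\begin{align*}
\|y(t+h)-y(t)\|_{L^2}&=\|S(t_1-t-h)\tilde\varphi(t+h)-S(t_1-t-h)S(h)\tilde\varphi(t)\|_{L^2}\\
&\le C\|\tilde\varphi(t+h)-S(h)\tilde\varphi(t)\|_{L^2}.
\end{align*}
As functions of $h$, both $\tilde\varphi(t+h)$ and $S(h)\tilde\varphi(t)$ are $C^1$ in $L^2$, with uniformly bounded derivatives. By \eqref{front2}, they have the same value and the same derivative at $h=0$. Therefore $y$ is Lipschitz continuous with zero right derivative, so it is constant. This means that $\tilde\varphi(t_1)=S(t_1)\tilde\varphi(0)$.

The same argument applies for every smaller $t_1$ and from every initial time. Hence two $H^{s_0}$-solutions with the same data coincide.
\end{proof}

\subsection{The full and approximate front equations}

\begin{theorem}\label{th:full}
Let $0<\alpha<2$, let $\X=\R$ or $\T$, and let $s>s_\alpha$, where $s_\alpha$ is given by \eqref{salpha}. For every $R>0$ there is $T>0$ such that, whenever $\|\varphi_0\|_{H^s}\le R$, the front equation \eqref{front}--\eqref{Ffull} has a unique solution
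\[
\varphi\in C([0,T];H^s(\X))\cap C^1([0,T];L^2(\X))
\]
with $\varphi(0)=\varphi_0$. On this ball of data, the solution map is continuous in $H^s$ and Lipschitz continuous in $L^2$. In particular, the SQG front equation is locally well-posed for $s>11/6$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{th:general} with $\kappa_*=\infty$ and $s_0=\min\{s,3\}$. Sobolev embedding provides $\kappa$.
\end{proof}

\begin{theorem}\label{th:approx}
Let $0<\alpha<2$, $s>s_\alpha$, and $0<\kappa<\sqrt{2/(2-\alpha)}$. The conclusions of Theorem~\ref{th:full} hold for the approximate equation \eqref{approx} on the set of data with $\|\varphi_0\|_{H^s}\le R$ and $\|\varphi_{0x}\|_{L^\infty}\le\kappa$, with $T$ depending also on $\kappa$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{th:general} with $F(m)=1-\beta m^2/2$ and $s_0=\min\{s,3\}$. No slope condition has to be imposed on a competing solution. By continuity, it satisfies one near any time at which it agrees with the constructed solution.
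\end{proof}

By \eqref{Ccons}, the mean of a periodic solution is conserved, so these theorems also apply in the zero-mean spaces used in \cite{HS}. We end with a uniqueness result that needs no restriction on the slope.

\begin{proposition}\label{pr:large}
Let $1<\alpha<2$ and $s>7/2-\alpha$. Two solutions of \eqref{approx} in $C([0,T];H^s)\cap C^1([0,T];L^2)$ satisfy \eqref{lip}, with $C$ depending only on $T$ and their $C([0,T];H^s)$-norms.
\end{proposition}

\begin{proof}
By \eqref{Ccons}, the difference $v$ of the solutions satisfies
\[
v_t+\cL v=\partial_x\int_\R k_\eta\,\delta_\eta v\,d\eta,\qquad k_\eta=\frac{\beta}{6|\eta|^\beta}\big(m_\eta^2+m_\eta\tilde m_\eta+\tilde m_\eta^2\big).
\]
Using the symmetry $k_{-\eta}(x+\eta)=k_\eta(x)$ and integrating by parts, we get
\[
\frac d{dt}\|v\|_{L^2}^2=\iint k_\eta\,\delta_\eta v\,\delta_\eta v_x\,dx\,d\eta=-\frac12\iint(\partial_xk_\eta)(\delta_\eta v)^2\,dx\,d\eta .
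\]
We have $|\partial_xk_\eta|\le C|\eta|^{-1-\beta}(|\delta_\eta\varphi_x|+|\delta_\eta\tilde\varphi_x|)$. Since $s-3/2>\beta$ and $\beta<1$, the slopes are H\"older continuous with an exponent greater than $\beta$. Thus $\|\partial_xk_\eta\|_{L^\infty}$ is integrable in $\eta$, and Gr\"onwall's inequality gives the result.
\end{proof}

\appendix

\section{Some nonlinear inequalities}

Throughout the Appendix, $\psi$ is smooth with values in $\Psi([-\kappa_1,\kappa_1])$, and $\beta/2<\gamma<1$. We write $B=\|\psi\|_{C^\gamma}$.

We use three standard consequences of the paraproduct decomposition \cite[Ch.~2]{BCD}. If $r>0$ and $G$ is a smooth function of one or more variables, then
\begin{align}
\|f_1f_2\|_{H^r}&\lesssim\|f_1\|_{L^\infty}\|f_2\|_{H^r}+\|f_1\|_{H^r}\|f_2\|_{L^\infty},\label{prod}\\
\|G(f)-G(0)\|_{H^r}&\le C(\|f\|_{L^\infty})\|f\|_{H^r}.\label{moser}
\end{align}
If $r>\gamma$, then
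\begin{equation}\label{prod2}
\|f_1f_2\|_{H^{r-\gamma}}\lesssim\|f_1\|_{L^\infty}\|f_2\|_{H^{r-\gamma}}+\|f_1\|_{H^r}\sup_NN^{-\gamma}\|P_Nf_2\|_{L^\infty}.
\end{equation}

We say that an expression has \emph{order $j$} if it is a finite sum of averages, over parameters $\tau_i\in[0,1]$, of terms
\begin{equation}\label{monomial}
\Phi\cdot\delta_{\tau_1\eta}\psi\cdots\delta_{\tau_j\eta}\psi .
\end{equation}
Here $\Phi$ is a smooth function of $\psi$, of finitely many translates $\psi(\cdot+\tau_i\eta)$, and of $\bar\e_\eta$. Orders add under multiplication. The arguments of $\Phi$ stay in a compact subset of its domain, because the half-cone $\{\zeta_1>0,\ |\zeta_2|<\kappa_*\zeta_1\}$ is convex.

\begin{lemma}\label{le:order}
The functions $K(\bar\e_\eta)-1$, $\rho_\eta$, and $q_\eta$ have order $2$, and $n_\eta$ has order $3$.
\end{lemma}

\begin{proof}
By Taylor's formula and \eqref{frame}, the expressions
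\[
\e_{\tau\eta}-\e,\qquad \e^*\cdot\e_{\tau\eta}-1,\qquad \det(\e,\e_\eta)-\delta_\eta\psi
\]
have orders $1$, $2$, and $3$, respectively. Averaging over $\tau$ shows that $\bar\e_\eta-\e$ has order $1$ and that $\e^*\cdot(\bar\e_\eta-\e)$ has order $2$.

By homogeneity, $\e\cdot\nabla K(\e)=-\beta$ and $\nabla^2K(\e)\e=\beta(\beta+1)\e^*$. Expanding $K$ and $\nabla K$ about $\e$, we find that
\[
K(\bar\e_\eta)-1=-\beta\,\e^*\cdot(\bar\e_\eta-\e)+\cdots,\qquad \rho_\eta=\beta(\beta+1)\,\e^*\cdot(\bar\e_\eta-\e)+\cdots,
\]
where the remainders are quadratic in $\bar\e_\eta-\e$, with coefficients that are smooth in $\psi$ and $\bar\e_\eta$. Both functions therefore have order $2$. The claims for $q_\eta$ and $n_\eta$ follow from \eqref{defnq}, since $\det(\e,\e_\eta)$ has order $1$.
\end{proof}

\begin{lemma}\label{le:nonlin}
For every $r>\gamma$,
\begin{gather}
\|\cR w\|_{L^2}\lesssim B^2\|w\|_{L^2},\label{Rest}\\
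\|\cN\|_{H^r}\lesssim B^2\|\psi\|_{H^r},\label{Nest}\\
\|\cQ\|_{L^\infty}\lesssim B^2,\qquad \|\cQ\|_{H^{r-\gamma}}\lesssim B\|\psi\|_{H^r},\qquad \|\cQ\|_{L^1}\lesssim\|\psi\|_{H^1}^2.\label{Qest}
\end{gather}
If $\tilde\psi$ also takes values in $\Psi([-\kappa_1,\kappa_1])$, then
\begin{equation}\label{diffest}
\|\cN(\psi)-\cN(\tilde\psi)\|_{H^1}+\|\cQ(\psi)-\cQ(\tilde\psi)\|_{L^1\cap L^2}\le C(\|\psi\|_{H^3},\|\tilde\psi\|_{H^3})\|\psi-\tilde\psi\|_{H^1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $b=\min\{1,|\eta|\}$. Since $2\gamma>\beta$, we have $\int b^{2\gamma}\,|d\mu|<\infty$. It therefore suffices to prove each estimate for a term \eqref{monomial}, with an additional factor $b^{2\gamma}$ on the right-hand side.

Let $D$ denote any increment $\delta_{\tau\eta}\psi$ with $0\le\tau\le1$. Then
\begin{gather*}
\|D\|_{L^\infty}\lesssim\min\{1,Bb^\gamma\},\qquad \|D\|_{H^r}\le2\|\psi\|_{H^r},\\
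\|D\|_{H^{r-\gamma}}\lesssim b^\gamma\|\psi\|_{H^r},\qquad \sup_NN^{-\gamma}\|P_ND\|_{L^\infty}\lesssim b^\gamma .
\end{gather*}
The coefficient $\Phi$ is bounded. By \eqref{moser}, it is the sum of a constant and a function whose $H^r$-norm is $O(\|\psi\|_{H^r})$, uniformly in $\eta$ and the $\tau_i$.

A term of order $2$ is $O(B^2b^{2\gamma})$ in $L^\infty$ and $O(b^2\|\psi\|_{H^1}^2)$ in $L^1$. This proves \eqref{Rest} and the first and third bounds in \eqref{Qest}. For a term of order $3$, \eqref{prod} gives
\[
\|\Phi D_1D_2D_3\|_{H^r}\lesssim B^2b^{2\gamma}\|\psi\|_{H^r},
\]
which proves \eqref{Nest}. Next, \eqref{prod2} gives $\|\Phi D_1\|_{H^{r-\gamma}}\lesssim b^\gamma\|\psi\|_{H^r}$. Hence, by \eqref{prod},
\[
\|\Phi D_1D_2\|_{H^{r-\gamma}}\lesssim\|\Phi D_1\|_{L^\infty}\|D_2\|_{H^{r-\gamma}}+\|\Phi D_1\|_{H^{r-\gamma}}\|D_2\|_{L^\infty}\lesssim Bb^{2\gamma}\|\psi\|_{H^r},
\]
which proves the second bound in \eqref{Qest}.

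For \eqref{diffest}, we replace one factor at a time. Increments of $\psi$ and $\tilde\psi$ are $O(b)$ in the algebra $H^1$. The differences $\Phi-\tilde\Phi$ and $D-\tilde D$ are $O(\|\psi-\tilde\psi\|_{H^1})$ in $H^1$, and $\|D-\tilde D\|_{L^2}\lesssim b\|\psi-\tilde\psi\|_{H^1}$. Each resulting term is therefore $O(b^2\|\psi-\tilde\psi\|_{H^1})$ in the required norm.
\end{proof}

\begin{lemma}\label{le:comm}
If $r>\gamma$ and $V\in C_b^\infty$, then
\[
\Big(\sum_NN^{2r}\|[V,P_N]\psi_z\|_{L^2}^2\Big)^{1/2}\lesssim\|V_z\|_{L^\infty}\|\psi\|_{H^r}+B\|V_z\|_{H^{r-\gamma}}.
\]
\end{lemma}

\begin{proof}
Let $k_N$ be the convolution kernel of $P_N$ on $\R$. Integration by parts gives
\[
[V,P_N]f_z(z)=\int_\R\big\{k_N'(z-y)[V(z)-V(y)]+k_N(z-y)V_z(y)\big\}f(y)\,dy ,
\]
so $\|[V,P_N]f_z\|_{L^2}\lesssim\|V_z\|_{L^\infty}\|f\|_{L^2}$ uniformly in $N$. We apply this bound to $f=\psi-P_{\le N/8}\psi$, where $P_{\le N/8}=0$ if $N<8$. Since $r>0$, the sum over $N$ contributes the first term on the right-hand side.

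For the remaining part, $P_NP_{\le N/8}=0$, so
\[
[V,P_N]P_{\le N/8}\psi_z=-P_N\big(\tilde P_NV\cdot P_{\le N/8}\psi_z\big),
\]
where $\tilde P_N$ is a smooth projection onto wavenumbers $|k|\simeq N$. Since $\|P_{\le N/8}\psi_z\|_{L^\infty}\lesssim N^{1-\gamma}B$, the $L^2$-norm of this expression is $O(N^{-\gamma}B\|\tilde P_NV_z\|_{L^2})$. Summation gives the second term.
\end{proof}

\end{document}
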